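\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lra}{\longrightarrow}
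\renewcommand{\Im}{\mathrm{Im}}

\begin{document}
\title{A short proof of the Kodaira--Spencer formula\\ over Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to give a short proof of a theorem of Yuan
\cite[Theorem 1.1]{Yua}, which compares the Hodge bundle and the dualizing sheaf
of a quaternionic Shimura curve as hermitian line bundles. Our proof treats all
primes at once, and over $\CC$ it needs no formula for the polarization.

Let $B$ be an indefinite quaternion algebra over $\QQ$, possibly $M_2(\QQ)$,
with reduced trace $\tr$, reduced norm $q$ and main involution
$\beta^\iota=\tr(\beta)-\beta$. Write $d_B$ for the product of the primes
ramified in $B$. Choose a maximal order $O_B$ and an element $\mu\in O_B$ with
$\mu^2=-d_B$. Then $q(\mu)=d_B$, and
$$
\beta^\dagger:=\mu^{-1}\beta^\iota\mu=\mu\beta^\iota\mu^{-1}
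$$
is a positive involution preserving $O_B$. Choose also an open subgroup
$U=\prod_pU_p$ of $\widehat O_B^\times$, and write $n$ for the product of the
primes with $U_p\ne O_{B,p}^\times$.

The integral model $\CX=\CX_U$ of the Shimura curve is the stack over $\ZZ[1/n]$
whose objects over a scheme $S$ consist of
\begin{enumerate}[(1)]
\item an abelian surface $A$ over $S$;
\item an action $\beta\mapsto[\beta]$ of $O_B$ on $A$ such that each $[\beta]$
has determinant $q(\beta)$ on $\Lie(A)$;
\item a level structure of type $U$.
\end{enumerate}
Let $f:\CA\to\CX$ be the universal abelian surface. It carries a unique principal
polarization $\lambda:\CA\to\CA^t$ with
$\lambda^{-1}\circ[\beta]^t\circ\lambda=[\beta^\dagger]$ for all $\beta\in O_B$.
Put
$$
\underline\Omega_\CA=f_*\Omega_{\CA/\CX}=\Lie(\CA)^\vee,\qquad
\underline\omega_\CA=\det\underline\Omega_\CA,
$$
and likewise for $\CA^t$. Sheaves of differentials with no base indicated, and
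the dualizing sheaf $\omega_\CX$, are relative to $\ZZ[1/n]$.

The \emph{Faltings norm} of a holomorphic $2$-form $\alpha$ on a complex abelian
surface $A$ is given by
$$
\|\alpha\|_\Fal^2=\frac1{(2\pi)^2}\left|\int_A\alpha\wedge\bar\alpha\right|.
$$
This metrizes both $\underline\omega_\CA$ and $\underline\omega_{\CA^t}$. The
\emph{Petersson metric} on $\omega_\CX$ is given by
$\|d\tau\|_\Pet=2\,\Im(\tau)$, where $\tau$ is the coordinate of the upper half
plane $\CH$ uniformizing a component of $\CX(\CC)$.

The \emph{Kodaira--Spencer map}
$$
\phi:\underline\Omega_\CA\lra R^1f_*\CO_\CA\otimes\Omega_\CX
=\Lie(\CA^t)\otimes\Omega_\CX
$$
is the connecting map of the sequence
\begin{equation}\label{sequence}
0\lra f^*\Omega_\CX\lra\Omega_\CA\lra\Omega_{\CA/\CX}\lra0.
\end{equation}
Compose $\phi$ with the natural map $\Omega_\CX\to\omega_\CX$, which is an
isomorphism on the smooth locus, and take the determinant. The result is a map
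$$
\psi_2:\underline\omega_\CA\otimes\underline\omega_{\CA^t}
\lra\omega_\CX^{\otimes2}.
$$
The isomorphism $\lambda^*:\underline\omega_{\CA^t}\to\underline\omega_\CA$ turns
it into a map
$$
\psi_3:\underline\omega_\CA^{\otimes2}\lra\omega_\CX^{\otimes2}.
$$
The subscripts are those of \cite{Yua}. Here is the theorem to be proved.

\begin{thm}[Yuan]\label{KS}
\leavevmode
\begin{enumerate}[(1)]
\item The map $\psi_3$ is an isomorphism from $\underline\omega_\CA^{\otimes2}$
onto the subsheaf $d_B\,\omega_\CX^{\otimes2}$ of $\omega_\CX^{\otimes2}$.
\item Over $\CX(\CC)$, it is an isometry for the tensor squares of
$\|\cdot\|_\Fal$ and $\|\cdot\|_\Pet$.
\end{enumerate}
\end{thm}

Each part rests on one observation. For (1), Schur's lemma shows that the matrix
of $\phi$ is, in suitable bases, a scalar multiple of the matrix of $[\mu]$ on
$\Lie(\CA)$. Neither matrix vanishes along a divisor: the first because the
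family is universal, and the second because its determinant $d_B$ is squarefree.
So the scalar is a unit. For (2), the map $\lambda$ is an isomorphism and hence
preserves Faltings norms, so we may work with $\psi_2$. The period lattices of an
abelian surface and of its dual have reciprocal covolumes, and these cancel
without being computed.

Let us compare this with earlier work. The proof of (1) in \cite[\S3]{Yua}
identifies the tangent sheaf of the smooth locus by
\cite[Proposition 2.3.5.2]{Lan}, separates good and bad primes, and at a bad
prime classifies the rank two modules over the local maximal order after an
unramified extension. The proof of (2) in \cite[\S4]{Yua} computes the
differential of a polarization by \v Cech cocycles and Appell--Humbert data,
inverts an explicit Riemann form, and evaluates the covolume of $O_B$. Guo
\cite{Guo1, Guo2} has extended the theorem to Shimura varieties of higher
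dimension along the same lines. Of all these steps we keep only the elementary
half of the first, namely that $\phi$ vanishes nowhere, and we prove it directly.

Several of our ingredients have precedents. Kudla--Rapoport--Yang
\cite[Proposition 3.2]{KRY} state that $\underline\omega_\CA$ and $\omega_\CX$
are isomorphic, and argue by an eigenspace decomposition at the bad primes.
Howard \cite[\S4, proof of Proposition 4.2]{How} converts the Kodaira--Spencer
map into an alternating pairing on $\underline\Omega_\CA$. Lemma \ref{schur}
below is a generic form of that device, and we claim no novelty for it or for the
isomorphism in Corollary \ref{root}. Pairing the Hodge bundle of an abelian
variety with that of its dual is an idea used by Yuan--Zhang
\cite[\S\S2--3]{YZ}, and the Faltings metrics of dual abelian varieties are
compared by Suzuki \cite[Proposition 4.1]{Suz}. What we add is the valuation
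argument of \S\ref{sec unit}, which replaces the analysis at bad primes, and the
use of the cancellation in \S\ref{sec comparison}, which replaces the
computations with the polarization.

The standard facts that we use are collected in \S\ref{sec Shimura}. Parts (1)
and (2) of the theorem are proved in \S\ref{sec image} and \S\ref{sec metric}
respectively, and the two proofs are independent.

\section{Shimura curves and abelian schemes}\label{sec Shimura}

This section lists everything that we quote.

\subsection{Shimura curves}\label{sec model}

The following facts already enter the formulation of Theorem \ref{KS}; see
\cite[Chapter III]{BC}, \cite{Buz} and \cite[\S\S1--3]{KRY}.

The stack $\CX$ is a regular Deligne--Mumford stack, and it is a flat semistable
curve over $\ZZ[1/n]$. In particular, its smooth locus $\CX^\sm$ contains all
points of codimension at most one. A level structure on $A$ is a section of a
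finite \'etale scheme over the base, namely the quotient by $U$ of the scheme of
$O_B$-linear isomorphisms $O_B/NO_B\to A[N]$, for a suitable $N$ dividing a power
of $n$.

Each component of $\CX(\CC)$ is uniformized by $\CH$, and $\CA$ pulls back to the
family
\begin{equation}\label{family}
A_\tau=\CC^2\Big/\Lambda\begin{pmatrix}\tau\\1\end{pmatrix},\qquad\tau\in\CH,
\end{equation}
for a lattice $\Lambda\subset M_2(\RR)$. One can take for $\Lambda$ the image of
$O_B$ under an isomorphism $B_\RR\simeq M_2(\RR)$, but this will play no role.

\subsection{Abelian schemes}\label{sec abelian}

We need three textbook facts.
\begin{enumerate}[(a)]
\item Over a connected noetherian base, a morphism of abelian schemes preserving
the zero sections is a homomorphism, and two homomorphisms that agree on one
fiber are equal \cite[Corollaries 6.2 and 6.4]{MFK}.

\item For an abelian scheme $f:A\to S$, the sheaves $f_*\Omega_{A/S}$ and
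$R^1f_*\CO_A$ are vector bundles whose formation commutes with base change. The
canonical isomorphism $R^1f_*\CO_A=\Lie(A^t)$ is induced by $g\mapsto1+\eps g$,
where $\eps^2=0$ \cite[\S8.4, Theorem 1]{BLR}.

\item For a complex abelian variety $A$ with linear coordinates $z_j$, the
Dolbeault classes of the forms $d\bar z_j$ are a basis of $H^1(A,\CO_A)$. The map
$\exp:\CO_A\to\CO_A^\times$ induces an isomorphism of complex tori
$$
H^1(A,\CO_A)/H^1(A,2\pi i\,\ZZ)\lra\Pic^0(A)=A^t.
$$
See \cite[\S\S1, 2, 9]{Mum}.
\end{enumerate}

Since $f$ is smooth, the sequence \eqref{sequence} is locally split. Its
restriction to the fiber $A_s$ over a geometric point $s$ of $\CX^\sm$ is
therefore an exact sequence
\begin{equation}\label{fiber}
0\lra\CO_{A_s}\otimes\Omega_\CX(s)\lra\Omega_\CA|_{A_s}\lra\Omega_{A_s/s}\lra0.
\end{equation}
By (b), the fiber $\phi(s)$ is the connecting map of \eqref{fiber} from $H^0$ to
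$H^1$. At a complex point it may be computed analytically, by GAGA.

\section{The image over the integral model}\label{sec image}

In this section we prove Theorem \ref{KS}(1).

\subsection{Non-vanishing from rigidity}

The moduli property of $\CX$ enters through the following well-known fact.

\begin{lem}\label{nonzero}
For every geometric point $s$ of $\CX^\sm$, the map $\phi(s)$ is nonzero.
\end{lem}

\begin{proof}
Lift $s$ to a point $s\in S(k)$ of a scheme $S$ \'etale over $\CX^\sm$, with $k$
algebraically closed, and let $A\to S$ be the pull-back of $\CA$. Take a nonzero
tangent vector $v:\Omega_S(s)\to k$, and view it also as a point of $S(k[\eps])$.

Suppose that $\phi(s)=0$. Then all global sections of the trivial bundle
$\Omega_{A_s/k}$ lift in \eqref{fiber}, so \eqref{fiber} splits. Hence $v$ extends
to a linear map $\Omega_A|_{A_s}\to\CO_{A_s}$. This map is a derivation, and so
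defines a morphism $A_s\otimes_kk[\eps]\to A$ which extends $A_s\to A$ and lies
over $v$. We obtain a morphism of flat $k[\eps]$-schemes
$$
h:A_s\otimes_kk[\eps]\lra v^*A.
$$
It is the identity modulo $\eps$, and thus an isomorphism. After a translation by
a section that is zero modulo $\eps$, it preserves the zero sections. By
\S\ref{sec abelian}(a), it is then a homomorphism and commutes with every
$[\beta]$. It also respects the level structures, since these are sections of an
\'etale scheme that agree modulo $\eps$.

So $v$ maps to the zero tangent vector of $\CX$. This is impossible, because
$S\to\CX$ is \'etale.
\end{proof}

\subsection{The matrix of the map}

Cover $\CX^\sm$ by connected affine \'etale charts $S=\mathrm{Spec}\,R$ on which
$\Omega_\CX$ has a generator $\nu$ and $\Lie(\CA)$ has a basis $e_1,e_2$. Fix one
of them. The ring $R$ is smooth over $\ZZ[1/n]$, so it is a normal noetherian
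domain whose fraction field $K$ has characteristic $0$.

Let $u_1,u_2$ be the dual basis of $\underline\Omega_\CA$, and let
$\rho:O_B\to M_2(R)$ be the action on $\Lie(\CA)$. Let $C\in M_2(R)$ be the matrix
of
$$
\phi_\lambda:=(\Lie(\lambda)^{-1}\otimes1)\circ\phi:\
\underline\Omega_\CA\lra\Lie(\CA)\otimes\Omega_\CX.
$$
By the definition of $\psi_3$,
\begin{equation}\label{det}
\psi_3\big((u_1\wedge u_2)^{\otimes2}\big)=\det(C)\,\nu^{\otimes2}.
\end{equation}
We compare $C$ with the matrix
$$
M:=\rho(\mu)J\in M_2(R),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
whose determinant is $q(\mu)=d_B$.

\begin{lem}\label{schur}
We have $C=cM$ for some $c\in K$.
\end{lem}

\begin{proof}
Pull-back by $[\beta]$ acts on the sequence \eqref{sequence} and fixes the forms
coming from $\CX$, so it commutes with the connecting map $\phi$. On
$\underline\Omega_\CA$ it acts by the transpose $\rho(\beta)^\top$. On
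$R^1f_*\CO_\CA=\Lie(\CA^t)$ it acts by the differential of
$[\beta]^t=\lambda\circ[\beta^\dagger]\circ\lambda^{-1}$. Therefore
$$
C\rho(\beta)^\top=\rho(\beta^\dagger)C,\qquad\beta\in O_B.
$$

The matrix $M$ satisfies the same relation. Indeed, $JP^\top=(\tr(P)-P)J$ for
every $2\times2$ matrix $P$, and $\tr(\rho(\beta))=\tr(\beta)$ by the determinant
condition for $\beta$ and $1+\beta$. Hence
$$
M\rho(\beta)^\top=\rho(\mu\beta^\iota)J=\rho(\beta^\dagger\mu)J
=\rho(\beta^\dagger)M.
$$

It follows that $CM^{-1}\in M_2(K)$ commutes with $\rho(O_B)$. As
$B\otimes_\QQ K$ is simple of dimension $4$, the map $\rho$ identifies it with
$M_2(K)$. So $CM^{-1}$ is central in $M_2(K)$, that is, a scalar.
\end{proof}

\subsection{Computation of the image}\label{sec unit}

\begin{proof}[Proof of Theorem \ref{KS}(1)]
We show that $c\in R^\times$. Let $\fp$ be a prime of $R$ of height one. Since
$d_B$ is squarefree and $R/pR$ is reduced for every prime number $p$, we have
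$$
\ord_\fp(\det M)=\ord_\fp(d_B)\le1.
$$
So the entries of the $2\times2$ matrix $M$ do not all lie in $\fp$. Neither do
those of $C$, by Lemma \ref{nonzero}. Taking the least valuation of an entry on
each side of $C=cM$, we get $\ord_\fp(c)=0$. This holds for all $\fp$, and $R$ is
normal, so $c\in R^\times$.

Now $\det(C)=c^2d_B$. By \eqref{det}, the map $d_B^{-1}\psi_3$ is an isomorphism
$\underline\omega_\CA^{\otimes2}\to\omega_\CX^{\otimes2}$ over $\CX^\sm$. Both
it and its inverse extend to $\CX$, since $\CX$ is normal and
$\CX\setminus\CX^\sm$ has codimension at least two.
\end{proof}

The proof also produces a square root of $d_B^{-1}\psi_3$. We record it, although
the theorem does not depend on it.

\begin{cor}\label{root}
There is an isomorphism $\theta:\underline\omega_\CA\to\omega_\CX$ with
$\psi_3=d_B\,\theta^{\otimes2}$.
\end{cor}

\begin{proof}
On a chart, put $\theta(u_1\wedge u_2)=c\,\nu$. This is an isomorphism with
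$\psi_3=d_B\,\theta^{\otimes2}$. The equality $C=c\rho(\mu)J$ says that
$$
\langle\phi_\lambda(u),u'\rangle=\theta([\mu]^*u'\wedge u),\qquad
u,u'\in\underline\Omega_\CA.
$$
This formula involves no bases, and it determines $\theta$ because $[\mu]^*$ is
invertible over $K$. So the local isomorphisms glue over $\CX^\sm$, and the result
extends to $\CX$ as before.
\end{proof}

\section{The two metrics}\label{sec metric}

In this section we prove Theorem \ref{KS}(2), working with the family
\eqref{family}. Write the elements of $M_2(\RR)$ as
$\left(\begin{smallmatrix}x_1&y_1\\x_2&y_2\end{smallmatrix}\right)$. As a real
manifold, the total space of the family is $\CH\times(M_2(\RR)/\Lambda)$. It has
local holomorphic coordinates
\begin{equation}\label{z}
\tau,\qquad z_j=\tau x_j+y_j\quad(j=1,2).
\end{equation}
On a fiber $A_\tau$, this gives
$$
\dbar x_j=\frac{d\bar z_j}{\bar\tau-\tau},\qquad\dbar y_j=-\tau\,\dbar x_j.
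$$
Thus the Dolbeault classes $\xi_j=[\dbar x_j]$ form a basis of
$H^1(A_\tau,\CO)=\Lie(A_\tau^t)$. Let $w_1,w_2$ be the coordinates on
$\Lie(A_\tau^t)$ with respect to this basis. Then $dw_1,dw_2$ are the invariant
forms on $A_\tau^t$ dual to $\xi_1,\xi_2$.

\subsection{Coordinates on the dual surface}

Write the elements of the dual space $M_2(\RR)^\vee$ as
$\ell=\sum_j(a_jx_j+b_jy_j)$. Let $\Lambda^\vee$ be the lattice of those $\ell$
with $\ell(\Lambda)\subset\ZZ$.

\begin{lem}\label{dual}
The surface $A_\tau^t$ is identified with the real torus
$M_2(\RR)^\vee/\Lambda^\vee$ by
\begin{equation}\label{w}
w_j=2\pi i\,(a_j-\tau b_j)\quad(j=1,2).
\end{equation}
\end{lem}

\begin{proof}
Since $\exp(\eps g)=1+\eps g$ when $\eps^2=0$, the differential at $0$ of the
covering $H^1(A_\tau,\CO)\to A_\tau^t$ in \S\ref{sec abelian}(c) is the canonical
isomorphism in \S\ref{sec abelian}(b). So the period lattice of $A_\tau^t$ in
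$\Lie(A_\tau^t)$ is the image of $H^1(A_\tau,2\pi i\,\ZZ)$. The latter group
consists of the de Rham classes $2\pi i\,[d\ell]$ with $\ell\in\Lambda^\vee$, and
such a class maps to
\[
2\pi i\,[\dbar\ell]=\sum_j2\pi i\,(a_j-\tau b_j)\,\xi_j.\qedhere
\]
\end{proof}

\subsection{The map over the upper half plane}

\begin{lem}\label{analytic}
We have $\phi(dz_j)=-\xi_j\otimes d\tau$ for $j=1,2$, and therefore
$$
\psi_2\big((dz_1\wedge dz_2)\otimes(dw_1\wedge dw_2)\big)=(d\tau)^{\otimes2}.
$$
\end{lem}

\begin{proof}
In Dolbeault cohomology, the connecting map of \eqref{fiber} is computed by
choosing a smooth lift and applying $\dbar$. On the total space, consider the form
$$
\tau\,dx_j+dy_j=dz_j-x_j\,d\tau.
$$
The left-hand side shows that it is globally defined. The right-hand side shows
that it has type $(1,0)$ and lifts the relative form $dz_j$. As $dz_j$ and $d\tau$
are holomorphic, applying $\dbar$ gives $-\dbar x_j\otimes d\tau$. This proves the
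first formula, and the second is its determinant.
\end{proof}

The opposite sign convention for connecting maps would change the first formula
by a sign and leave the second as it is.

\subsection{Comparison of the norms}\label{sec comparison}

\begin{proof}[Proof of Theorem \ref{KS}(2)]
The principal polarization $\lambda:A_\tau\to A_\tau^t$ is biholomorphic, so
$\lambda^*$ preserves Faltings norms by change of variables. It is therefore
enough to show that $\psi_2$ is an isometry.

Let $V$ be the covolume of $\Lambda$ in the coordinates $x_j,y_j$. Then
$\Lambda^\vee$ has covolume $V^{-1}$ in the dual coordinates $a_j,b_j$. By
\eqref{z} and \eqref{w}, on $A_\tau$ and $A_\tau^t$ respectively we have
$$
dz_j\wedge d\bar z_j=(\tau-\bar\tau)\,dx_j\wedge dy_j,\qquad
dw_j\wedge d\bar w_j=(2\pi)^2(\tau-\bar\tau)\,da_j\wedge db_j.
$$
Integration gives
$$
\|dz_1\wedge dz_2\|_\Fal^2=\frac{V}{(2\pi)^2}\,(2\,\Im(\tau))^2,\qquad
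\|dw_1\wedge dw_2\|_\Fal^2=\frac{(2\pi)^2}{V}\,(2\,\Im(\tau))^2.
$$
Hence
$$
\|dz_1\wedge dz_2\|_\Fal\cdot\|dw_1\wedge dw_2\|_\Fal
=(2\,\Im(\tau))^2=\|d\tau\|_\Pet^2.
$$
By Lemma \ref{analytic}, this says that $\psi_2$ is an isometry.
\end{proof}

\begin{remark}
By Theorem \ref{KS}(2), the isomorphism of Corollary \ref{root} satisfies
$\|\theta(\alpha)\|_\Pet=d_B^{-1/2}\|\alpha\|_\Fal$. This constant accounts for
the term $\frac12\log d_B$ in the comparison of modular heights in \cite{Yua}.
\end{remark}

\end{document}
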